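\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Bap}{\mathcal B\mathsf{ap}}
\newcommand{\oplam}{\mbox{\Large$\curlywedge$}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ints}{int}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
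\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Model sets with Borel windows of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the precompactness assumption from the diffraction theory of model sets with Borel windows. For any cut and project scheme and any Borel window of finite Haar measure, almost every position of the window yields a locally finite, Besicovitch almost periodic point set. Its Fourier--Bohr coefficients are given by the Fourier transform of the window, and it is generic for an ergodic measure with pure point spectrum. These sets need not be translation bounded. We prove that they have an autocorrelation exactly when the covariogram of the window defines a locally finite comb, and that the diffraction is then pure point and given by the usual formula. We also prove a converse: an ergodic point process of finite positive intensity arises from such a window if and only if its statistical almost periods are relatively dense.
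\end{abstract}

\maketitle

\section{Introduction}

The discovery of quasicrystals \cite{She} showed that sharp diffraction peaks do not require periodicity. The usual mathematical models for these solids come from a cut and project scheme (CPS), a construction due to Meyer \cite{Mey}. One takes a lattice $\cL$ in a product $G\times H$ and a window $B\subseteq H$, and keeps the $G$-coordinates of the lattice points whose $H$-coordinate falls in $B$. The resulting set is denoted by $\oplam(B)$. A basic problem is to decide for which windows it has pure point diffraction.

The hypotheses on the window have been weakened in several steps. Precompact windows with negligible boundary were treated by Hof \cite{Hof} and Schlottmann \cite{Sch}, and through almost periodicity by Baake and Moody \cite{BM}. Moody \cite{Moo} showed that the regularity of the boundary can be dropped if one discards a null set of positions of the window. Compact windows were then studied in detail in \cite{BHS,KR,KR2}.

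Using the Besicovitch almost periodic measures of Lenz, Spindeler and Strungaru \cite{LSS}, Strungaru \cite[Thm.~4.1]{S} treated all precompact Borel windows. He proved that almost every position gives a Besicovitch almost periodic set, computed its autocorrelation, diffraction and Fourier--Bohr coefficients, and showed that these sets are generic for a single ergodic measure with pure point spectrum. Keller, Richard and Strungaru \cite{KRS} strengthened this theorem. They related its conclusions to genericity for the Mirsky measure along arbitrary van Hove sequences, and identified the dynamical system with a rotation on a reduced torus. As far as we know, theirs is the most general result of this kind.

All these results need a precompact window. This makes the point sets uniformly discrete, so that boundary terms are negligible and the theory of translation bounded measures applies. Weights without compact support appear in \cite{Ric,LR}, but there they are continuous and decay fast enough to keep the comb translation bounded.

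In this paper we allow an arbitrary Borel window $B$. Put $D=\dens(\cL)$, let $c_B(u)=\theta_H(B\cap(u+B))$ be the covariogram, and consider
\begin{align}
\gamma_B&=D\sum_{(z,z^\star)\in\cL}c_B(z^\star)\,\delta_z\,,\label{eq:gamma}\\
\sigma_B&=D^2\sum_{(\chi,\chi^\star)\in\cL^0}\Bigl|\int_B\chi^\star(u)\dd u\Bigr|^2\delta_\chi\,.\label{eq:sigma}
\end{align}
Fix a tempered van Hove sequence. We show that whenever $\theta_H(B)<\infty$, almost all the sets $-s+\oplam(t+B)$ are locally finite and Besicovitch almost periodic, have the expected density and Fourier--Bohr coefficients, and are generic for an ergodic measure $\m_B$ with pure point spectrum. If $\theta_H(B)=\infty$, their density is almost surely infinite. For the autocorrelation there is a second threshold, which precompact windows never reach:
\begin{itemize}
\item if $\gamma_B$ is locally finite, then almost every position has autocorrelation $\gamma_B$ and diffraction $\sigma_B$;
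\item otherwise, almost every position has no autocorrelation, not even along a subsequence.
\end{itemize}
Both cases occur for windows of finite measure in $H=\RR$. The diffraction problem at almost every position is thus decided for all Borel windows.

Next, we prove a converse. Let $m$ be any ergodic measure on the locally finite subsets of $G$, with finite positive intensity. Then $m=\m_B$ for some CPS and some window of finite measure if and only if, for each $\eps>0$, the translations $z$ for which $\Lambda\triangle(z+\Lambda)$ has intensity at most $\eps$ form a relatively dense set. No uniform discreteness or finite local complexity is assumed. The statement is false if one admits only precompact windows, even for measures carried by Delone sets.

Earlier converse results describe smaller classes. Regular model sets are characterised among Meyer sets in \cite{BLM,LRS}. Avraham-Re'em, Bj\"orklund and Cullman \cite{ABC} characterise interval windows, for certain totally disconnected groups, by an extremal property. Aujogue \cite{Auj} studies the pure point part of ergodic systems of weighted Meyer sets; our Theorem~\ref{thm:precompact}, on precompact windows, is close in spirit to his work.

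Several ideas below are borrowed. Approximating $1_B$ in $L^1(H)$ by continuous weights is the method of \cite{S}, and viewing $\m_B$ as a factor of the torus comes from \cite{KR,KRS}. In place of translation boundedness we use a maximal inequality for combs, deduced from that of Lindenstrauss \cite{Lin} by a standard smoothing argument. For balls in $\RR^d$, the almost sure existence of the autocorrelation of a square integrable ergodic point process is known; see Gou\'er\'e \cite{Gou}. In the converse, the internal space is a completion in the autocorrelation metric, as in \cite{BM}. What has to be added is that this completion fills out the Halmos--von Neumann group, and that the point sets are then given by a window.

Section~\ref{sec:prel} collects definitions and quoted results. Section~\ref{sec:ud} extends Moody's theorem to integrable weights. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}, and its converse, Theorem~\ref{thm:converse}, in Section~\ref{sec:converse}. Section~\ref{sec:ex} contains examples, and we end with two questions.

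\section{Preliminaries}\label{sec:prel}

Throughout, $G$ and $H$ are second countable locally compact Abelian groups (LCAG) with Haar measures $\theta_G=|\cdot|$ and $\theta_H$. For more general $H$, see Remark~\ref{rem:H}. We write
\[
f^\dagger(x)=f(-x)\,,\qquad \tilde f(x)=\overline{f(-x)}\,,\qquad f^\vee(\chi)=\int\chi(x)f(x)\dd x\,.
\]
A set is \textbf{locally finite} if it meets each compact set in a finite set. A positive measure is locally finite if it is finite on compact sets. A set $Q\subseteq G$ is \textbf{relatively dense} if $Q+K=G$ for some compact $K$.

\subsection{Autocorrelation and diffraction}

Let $\partial^KA$ be the set of all $y$ such that $y+K$ meets both $A$ and its complement. A sequence $\cA=(A_n)$ of compact sets of positive measure is a \textbf{van Hove sequence} if $|\partial^KA_n|=o(|A_n|)$ for all compact $K$. It is \textbf{tempered} if $|\bigcup_{j<n}(A_n-A_j)|=O(|A_n|)$. Such sequences exist \cite{Sch,Lin}. If $\mu$ is \textbf{translation bounded}, that is, $\sup_g|\mu|(g+K)<\infty$ for all compact $K$, then \cite[Lemma~1.1]{Sch}
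\begin{equation}\label{eq:bdry}
|\mu|(\partial^KA_n)=o(|A_n|)\,.
\end{equation}

For a locally finite set $\Lambda$, put $\delta_\Lambda=\sum_{x\in\Lambda}\delta_x$ and
\[
\gamma_n=\frac1{|A_n|}\sum_{x,y\in\Lambda\cap A_n}\delta_{x-y}\,.
\]
If $\gamma_n$ converges vaguely to a locally finite measure $\gamma$, we call $\gamma$ the \textbf{autocorrelation} of $\Lambda$. The \textbf{diffraction} is the positive measure $\widehat\gamma$ on $\widehat G$ with $\gamma(\varphi*\tilde\varphi)=\widehat\gamma(|\varphi^\vee|^2)$ for all $\varphi\in\Cc(G)$.

\subsection{Cut and Project Schemes}

A \textbf{CPS} $(G,H,\cL)$ is given by a discrete cocompact subgroup $\cL\subseteq G\times H$ which projects injectively to $G$ and densely to $H$. We write $\cL=\{(x,x^\star):x\in L\}$, where $L\subseteq G$ is a countable group, and $\oplam(W)=\{x\in L:x^\star\in W\}$. This set is uniformly discrete if $W$ is precompact, and relatively dense if $W$ has non-empty interior.

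The torus $\TT=(G\times H)/\cL$ carries its Haar probability measure $\theta_\TT$. For $\xi=(s,t)+\cL$ and $g\in G$ we put $\xi+g=(s+g,t)+\cL$. The image of $G$ in $\TT$ is dense, so this action is ergodic. The constant $D=\dens(\cL)$ is determined by Weil's formula
\begin{equation}\label{eq:weil}
\int_\TT\sum_{x\in L}F(x-s,x^\star-t)\dd\xi=D\int_{G\times H}F\,,
\end{equation}
valid for Borel functions $F$ which are non-negative or integrable.

The annihilator of $\cL$ has the form $\cL^0=\{(\chi,\chi^\star):\chi\in L^0\}$ with $L^0\subseteq\widehat G$. The characters of $\TT$ are the functions $e_\chi(\xi)=\chi(s)\chi^\star(t)$, $\chi\in L^0$. For a Borel function $h$ on $H$ and $\xi=(s,t)+\cL$, define the comb
\[
\omega_h^\xi=\sum_{x\in L}h(x^\star-t)\,\delta_{x-s}\,.
\]
For $h=1_B$ this is the Dirac comb of
\[
\Lambda_\xi=-s+\oplam(t+B)\,.
\]
Note that $\Lambda_{\xi+g}=\Lambda_\xi-g$. If $\theta_H(B)<\infty$, then $c_B=1_B*\widetilde{1_B}$ is continuous and vanishes at infinity.

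\subsection{Almost periodic functions and measures}

For $p\in\{1,2\}$ let
\[
\|f\|_{b,p}=\limsup_n\Bigl(\frac1{|A_n|}\int_{A_n}|f(g)|^p\dd g\Bigr)^{1/p}.
\]
Following \cite{LSS}, a measure $\mu$ is \textbf{Besicovitch $p$-almost periodic}, written $\mu\in\Bap^p_\cA(G)$, if for every $\varphi\in\Cc(G)$ the function $\varphi*\mu$ is a $\|\cdot\|_{b,p}$-limit of trigonometric polynomials. The \textbf{Fourier--Bohr coefficient} of $\mu$ at $\chi\in\widehat G$ is
\[
a_\chi^\cA(\mu)=\lim_n\frac1{|A_n|}\int_{A_n}\overline\chi\dd\mu\,,
\]
when the limit exists.

\subsection{Dynamical systems}

Let $\cN$ be the space of locally finite subsets of $G$, with the vague topology of their Dirac combs and the action $\Lambda\mapsto\Lambda-g$. It is separable and metrisable, and a standard Borel space. The points of $\Lambda$ can be enumerated by Borel functions of $\Lambda$; see \cite[Chs.~1 and~4]{Kal}. This gives the measurability of all the set operations used below.

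Let $m$ be an invariant probability measure on $\cN$. A set $\Lambda$ is \textbf{generic} for $m$ if
\[
\lim_n\frac1{|A_n|}\int_{A_n}f(\Lambda-g)\dd g=\int f\dd m
\]
for all bounded continuous $f$. A locally finite measure $\gamma$ is the \textbf{autocorrelation of $m$} if $\gamma(\varphi*\tilde\varphi)=\int|\delta_\Lambda(\varphi)|^2\dd m$ for all $\varphi\in\Cc(G)$.

Put $U_gu(\Lambda)=u(\Lambda-g)$ for $u\in L^2(m)$. The closed span of the eigenfunctions consists of those $u$ whose orbit $\{U_gu\}$ is precompact. If it is all of $L^2(m)$, then $m$ has \textbf{pure point spectrum}.

We quote two theorems.

\begin{theorem}[{\cite[Thms.~1.2 and~3.2]{Lin}}]\label{thm:lin}
Let $\cA$ be a tempered van Hove sequence. There is a constant $c$ such that, for every $F\in L^1(\TT)$, the averages $|A_n|^{-1}\int_{A_n}F(\xi+g)\dd g$ converge almost everywhere to $\int_\TT F$, and the supremum $F^*$ of their absolute values satisfies
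\[
\theta_\TT(\{F^*>\lambda\})\le c\,\|F\|_1/\lambda\qquad\forall\lambda>0\,.
\]
\end{theorem}

\begin{theorem}[Halmos--von Neumann, Mackey \cite{Mac}]\label{thm:hvn}
Let $m$ be an ergodic measure on $\cN$ with pure point spectrum. There are a compact metrisable Abelian group $\XX$, a continuous homomorphism $\iota:G\to\XX$ with dense range, and a Borel map $\XX\ni\xi\mapsto\Lambda(\xi)\in\cN$ with the following properties. The map sends Haar measure to $m$, is one-to-one on a set of full measure, and satisfies
\[
\Lambda(\xi+\iota(g))=\Lambda(\xi)-g\qquad\forall\xi\in\XX,\ g\in G\,.
\]
\end{theorem}

To have the last identity everywhere, one uses \cite[Prop.~B.5]{Zim} and sets $\Lambda(\xi)=\emptyset$ on an invariant null set.

\section{Uniform distribution for integrable weights}\label{sec:ud}

We fix a CPS and a tempered van Hove sequence $\cA$. The first two lemmas are well known, and we include their short proofs.

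\begin{lemma}\label{lem:fourier}
Let $f$ and $h$ be integrable Borel functions on $G$ and $H$. Then $\xi\mapsto\omega_h^\xi(f)$ belongs to $L^1(\TT)$, has norm at most $D\|f\|_1\|h\|_1$, and satisfies
\[
\int_\TT\omega^\xi_h(f)\,\overline{e_\chi(\xi)}\dd\xi=D\,f^\vee(\chi)\,h^\vee(\chi^\star)\qquad\forall\chi\in L^0\,.
\]
\end{lemma}

\begin{proof}
For $x\in L$ we have $\overline{e_\chi(\xi)}=\chi(x-s)\chi^\star(x^\star-t)$. Apply \eqref{eq:weil} to $|f|\otimes|h|$ and to $\chi f\otimes\chi^\star h$.
\end{proof}

For $h\in L^1(H)$ put
\[
\alpha_\chi(h,\xi)=\begin{cases}D\,e_\chi(\xi)\,h^\vee(\chi^\star)&\text{if }\chi\in L^0,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:cont}
Let $h\in\Cc(H)$. For all $\xi\in\TT$ and $\chi\in\widehat G$, the measure $\omega_h^\xi$ is translation bounded and $a_\chi^\cA(\omega_h^\xi)=\alpha_\chi(h,\xi)$.
\end{lemma}

\begin{proof}
The comb has bounded weights and uniformly discrete support, so it is translation bounded. Choose $\varphi\in\Cc(G)$ with $\varphi^\vee(\chi)=1$. The function $F(\xi)=\omega_h^\xi(\varphi)$ is continuous on $\TT$. Approximating it uniformly by trigonometric polynomials and using Lemma~\ref{lem:fourier}, we get
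\[
\lim_n\frac1{|A_n|}\int_{A_n}\overline{\chi(g)}F(\xi+g)\dd g=\alpha_\chi(h,\xi)\,.
\]
The integral on the left equals $\int\bigl(\int_{A_n}\overline{\chi(g)}\varphi(y-g)\dd g\bigr)\dd\omega_h^\xi(y)$. The inner integral is bounded by $\|\varphi\|_1$. It equals $\overline{\chi(y)}1_{A_n}(y)$ outside $\partial^KA_n$, where $K=\{0\}\cup(-\supp\varphi)$. Now use \eqref{eq:bdry}.
\end{proof}

For a general integrable weight, \eqref{eq:bdry} is not available. The next result avoids boundary estimates by smoothing at a scale much finer than that of $A_n$.

\begin{proposition}\label{prop:ud}
Let $h$ be an integrable Borel function on $H$, with values in $\CC$ or in $[0,\infty]$, and let $Mh(\xi)=\sup_n\omega^\xi_{|h|}(A_n)/|A_n|$. Then
\begin{itemize}
\item[(a)] $\theta_\TT(\{Mh>\lambda\})\le cD\|h\|_1/\lambda$ for all $\lambda>0$.
\item[(b)] For almost all $\xi$ we have $\lim_n\omega_h^\xi(A_n)/|A_n|=D\int_Hh$.
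\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(a)} We may assume $h\ge0$. Let $\varphi_k\in\Cc(G)$ be non-negative with integral $1$ and with supports shrinking to $\{0\}$. Put $F_k(\xi)=\omega_h^\xi(\varphi_k)$. Then $\|F_k\|_1=D\|h\|_1$, and by Tonelli's theorem
\[
\int_{A_n}F_k(\xi+g)\dd g=\omega_h^\xi(1_{A_n}*\varphi_k)\,.
\]
For fixed $n$ we have $1_{A_n}*\varphi_k\to1_{A_n}$ in $L^1(G)$. By Lemma~\ref{lem:fourier}, the right side tends to $\omega_h^\xi(A_n)$ in $L^1(\TT)$. After passing to a diagonal subsequence in $k$, it converges almost everywhere, for every $n$. Hence $Mh\le\liminf_kF_k^*$ almost everywhere. Fatou's lemma and Theorem~\ref{thm:lin} give
\[
\theta_\TT(\{Mh>\lambda\})\le\liminf_k\theta_\TT(\{F_k^*>\lambda\})\le cD\|h\|_1/\lambda\,.
\]

\textbf{(b)} Choose $h_k\in\Cc(H)$ with $\|h-h_k\|_1\to0$. Lemma~\ref{lem:cont} for the trivial character gives
\[
\limsup_n\Bigl|\frac{\omega_h^\xi(A_n)}{|A_n|}-D\int_Hh\Bigr|\le M(h-h_k)(\xi)+D\|h-h_k\|_1\,.
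\]
By (a), the right side tends to $0$ in measure as $k\to\infty$. So the left side vanishes almost everywhere.
\end{proof}

\section{Model sets with Borel windows of finite measure}\label{sec:main}

Let $B\subseteq H$ be a Borel set with $0<\theta_H(B)<\infty$. For compact $K\subseteq G$ and $\varphi\in\Cc(G)$ put
\[
N_K(\xi)=\card(\Lambda_\xi\cap K)\,,\qquad F_\varphi(\xi)=\delta_{\Lambda_\xi}(\varphi)\,.
\]
By \eqref{eq:weil} we have $\int_\TT N_K=D|K|\theta_H(B)<\infty$. Thus $\Lambda_\xi\in\cN$ for all $\xi$ in an invariant Borel set of full measure. We denote by $\m_B$ the image of $\theta_\TT$ under $\xi\mapsto\Lambda_\xi$. It is an ergodic measure on $\cN$, called the \textbf{Mirsky measure} in the precompact case \cite{KR,KRS}.

We first describe when the measures \eqref{eq:gamma} and \eqref{eq:sigma} are locally finite.

\begin{lemma}\label{lem:L2}
The following are equivalent.
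\begin{itemize}
\item[(i)] $\gamma_B$ is locally finite.
\item[(ii)] $\sigma_B$ is locally finite.
\item[(iii)] $N_K\in L^2(\TT)$ for all compact $K\subseteq G$.
\end{itemize}
In this case, for all $\varphi\in\Cc(G)$,
\begin{equation}\label{eq:parseval}
\gamma_B(\varphi*\tilde\varphi)=\int_\TT|F_\varphi|^2=\sigma_B(|\varphi^\vee|^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\ge0$, the identity \eqref{eq:parseval} always holds in $[0,\infty]$. Indeed,
\[
|F_\varphi(\xi)|^2=\sum_{z\in L}\sum_{x\in L}\varphi(x-s)\overline{\varphi(x-s-z)}\;1_{B\cap(z^\star+B)}(x^\star-t)\,,
\]
so the first equality follows from \eqref{eq:weil}. The second follows from Lemma~\ref{lem:fourier} and Parseval's identity, because an integrable function on $\TT$ lies in $L^2$ exactly when its Fourier coefficients are square summable. If (iii) holds, all the sums converge absolutely and the computation is valid for complex $\varphi$.

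\textbf{(i)} $\Longleftrightarrow$ \textbf{(iii)} Both say that \eqref{eq:parseval} is finite for all $\varphi\ge0$, since $\varphi$ and $\varphi*\tilde\varphi$ can be made to dominate any $1_K$.

\textbf{(iii)} $\Longrightarrow$ \textbf{(ii)} Given a compact set in $\widehat G$, any $\varphi\ge0$ with integral $1$ and small enough support satisfies $|\varphi^\vee|\ge1/2$ on it.

\textbf{(ii)} $\Longrightarrow$ \textbf{(iii)} Take a non-zero $\psi\ge0$ in $\Cc(\widehat G)$ and put $f=|\psi^\vee|^2$. This is a continuous integrable function on $G$, with $f(0)>0$ and with $f^\vee$ of compact support. By Lemma~\ref{lem:fourier} and (ii), the function $\xi\mapsto\delta_{\Lambda_\xi}(f)$ has square summable Fourier coefficients, so it lies in $L^2(\TT)$. It dominates a positive multiple of $N_V$ for some compact neighbourhood $V$ of $0$. Finitely many translates of $V$ cover $K$, and (iii) follows.
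\end{proof}

Let $H_B=\{u\in H:\theta_H(B\triangle(u+B))=0\}$, and let $\TT_{red}$ be the quotient of $\TT$ by the image of $\{0\}\times H_B$.

\begin{theorem}\label{thm:main}
Let $(G,H,\cL)$ be a CPS, let $\cA$ be a tempered van Hove sequence, and let $B\subseteq H$ be a Borel set with $0<\theta_H(B)<\infty$. There is a set $\cT\subseteq\TT$ of full measure such that, for all $\xi=(s,t)+\cL\in\cT$, the set $\Lambda_\xi=-s+\oplam(t+B)$ has the following properties.
\begin{itemize}
\item[(a)] $\Lambda_\xi$ is locally finite and $\delta_{\Lambda_\xi}\in\Bap^1_\cA(G)$.
\item[(b)] $\lim_n\card(\Lambda_\xi\cap A_n)/|A_n|=D\,\theta_H(B)$.
\item[(c)] All Fourier--Bohr coefficients exist, and
\[
a_\chi^\cA(\delta_{\Lambda_\xi})=\begin{cases}D\,\chi(s)\chi^\star(t)\int_B\chi^\star(u)\dd u&\text{if }\chi\in L^0,\\0&\text{otherwise.}\end{cases}
\]
\item[(d)] $\Lambda_\xi$ is generic for $\m_B$, along both $\cA$ and $-\cA$.
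\item[(e)] $\gamma_n(\{z\})\to\gamma_B(\{z\})$ for every $z\in G$.
\item[(f)] If $\gamma_B$ is locally finite, then $|\gamma_n-\gamma_B|(K)\to0$ for all compact $K$. In particular, $\Lambda_\xi$ has autocorrelation $\gamma=\gamma_B$, which is also the autocorrelation of $\m_B$. Moreover $\widehat\gamma=\sigma_B$, $\delta_{\Lambda_\xi}\in\Bap_\cA^2(G)$, and the Consistent Phase Property holds:
\[
\widehat\gamma(\{\chi\})=|a^\cA_\chi(\delta_{\Lambda_\xi})|^2\qquad\forall\chi\in\widehat G\,.
\]
\item[(g)] If $\gamma_B$ is not locally finite, then $\gamma_n(K)\to\infty$ for some compact $K$. So $\Lambda_\xi$ has no autocorrelation along any subsequence of $\cA$.
\end{itemize}
In both cases we also have:
\begin{itemize}
\item[(h)] $(\cN,G,\m_B)$ is measurably isomorphic to the rotation on $\TT_{red}$. It has pure point spectrum, generated by $\cS=\{\chi:\sigma_B(\{\chi\})\ne0\}$. For $\chi\in\cS$, the map $\Lambda\mapsto a_\chi^\cA(\delta_\Lambda)$ is a measurable eigenfunction.
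\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:lin} and Proposition~\ref{prop:ud} to countably many functions, named as we go. The set $\cT$ consists of the $\xi$ which are exceptional for none of them and for which $\Lambda_\xi\in\cN$. Fix compact sets $K_j\subseteq K_{j+1}^\circ$ exhausting $G$, and $h_k\in\Cc(H)$ with $\|1_B-h_k\|_1\to0$. Proposition~\ref{prop:ud} for $|1_B-h_k|$ gives
\begin{equation}\label{eq:approx}
\lim_n\frac{|\delta_{\Lambda_\xi}-\omega^\xi_{h_k}|(A_n)}{|A_n|}=D\|1_B-h_k\|_1\qquad\forall k\,.
\end{equation}

\textbf{(a)} Let $p=1$, or let $p=2$ if $\gamma_B$ is locally finite. Then $N_{K_j}\in L^p(\TT)$ for all $j$, by Lemma~\ref{lem:L2} when $p=2$. Let $\mathcal D_j$ be countable and uniformly dense among the continuous functions supported in $K_j$. For each $\psi\in\mathcal D_j$, choose trigonometric polynomials $P_{\psi,k}$ on $\TT$ converging to $F_\psi$ in $L^p(\TT)$. Apply Theorem~\ref{thm:lin} to all the functions $N_{K_j}^p$ and $|F_\psi-P_{\psi,k}|^p$.

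Now let $\varphi\in\Cc(G)$ be supported in $K_j$. We have $\varphi^\dagger*\delta_{\Lambda_\xi}(g)=F_\varphi(\xi+g)$ and $|F_\varphi-F_\psi|\le\|\varphi-\psi\|_\infty N_{K_j}$ for $\psi\in\mathcal D_j$. Therefore
\[
\|\varphi^\dagger*\delta_{\Lambda_\xi}-P_{\psi,k}(\xi+\cdot)\|_{b,p}\le\|\varphi-\psi\|_\infty\|N_{K_j}\|_p+\|F_\psi-P_{\psi,k}\|_p\,.
\]
The right side can be made arbitrarily small, and $P_{\psi,k}(\xi+\cdot)$ is a trigonometric polynomial on $G$. Hence $\delta_{\Lambda_\xi}\in\Bap^p_\cA(G)$.

\textbf{(b), (c)} Let $\chi\in\widehat G$. By \eqref{eq:approx} and Lemma~\ref{lem:cont}, for every $k$,
\[
\limsup_n\Bigl|\frac1{|A_n|}\int_{A_n}\overline\chi\dd\delta_{\Lambda_\xi}-\alpha_\chi(1_B,\xi)\Bigr|\le2D\|1_B-h_k\|_1\,.
\]
This proves (c), with a null set that does not depend on $\chi$. The trivial character gives (b).

\textbf{(d)} On a separable metrisable space, weak convergence of probability measures can be tested on a countable family of bounded continuous functions $f$. Apply Theorem~\ref{thm:lin} to the functions $\xi\mapsto f(\Lambda_\xi)$, along $\cA$ and along $-\cA$.

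\textbf{(e)} All the measures involved are concentrated on $L$. For $z\in L$ put $b_z=1_{B\cap(z^\star+B)}$, so that $\omega_{b_z}^\xi$ is the Dirac comb of $\Lambda_\xi\cap(z+\Lambda_\xi)$. Then
\begin{equation}\label{eq:pairs}
0\le\omega_{b_z}^\xi(A_n)-|A_n|\,\gamma_n(\{z\})\le\delta_{\Lambda_\xi}\bigl(A_n\setminus(z+A_n)\bigr)\,.
\end{equation}
The last term is at most
\[
|\delta_{\Lambda_\xi}-\omega^\xi_{h_k}|(A_n)+|\omega^\xi_{h_k}|(\partial^{\{0,-z\}}A_n)\,.
\]
Since $k$ is arbitrary, \eqref{eq:approx} and \eqref{eq:bdry} show that it is $o(|A_n|)$. Proposition~\ref{prop:ud} for $b_z$ now gives $\gamma_n(\{z\})\to Dc_B(z^\star)$.

\textbf{(f)} For each $j$ and each finite $E\subseteq L\cap K_j$, put
\[
b_{j,E}=\sum_{z\in(L\cap K_j)\setminus E}b_z\,.
\]
Then $D\int_H b_{j,E}=\gamma_B(K_j\setminus E)<\infty$, so Proposition~\ref{prop:ud} applies to these countably many weights. Summing the first inequality in \eqref{eq:pairs} over $z$, we get
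\[
\limsup_n\gamma_n(K_j\setminus E)\le\lim_n\frac{\omega^\xi_{b_{j,E}}(A_n)}{|A_n|}=\gamma_B(K_j\setminus E)\,.
\]
Together with (e), this gives $\limsup_n|\gamma_n-\gamma_B|(K_j)\le2\gamma_B(K_j\setminus E)$. The right side tends to $0$ as $E$ increases to $L\cap K_j$. The remaining claims follow from \eqref{eq:parseval}, from (c), and from the case $p=2$ in the proof of (a).

\textbf{(g)} If $\gamma_B(K)=\infty$, then $\gamma_n(K)\to\infty$ by (e) and Fatou's lemma.

\textbf{(h)} Let $\cS^\perp=\{\zeta\in\TT:e_\chi(\zeta)=1\ \forall\chi\in\cS\}$. By Lemma~\ref{lem:fourier}, the Fourier coefficients of each $F_\varphi$ vanish outside $\cS$. So $F_\varphi$ agrees almost everywhere with a function on $\TT/\cS^\perp$. Countably many $F_\varphi$ determine $\Lambda_\xi$. Hence $\xi\mapsto\Lambda_\xi$ factors, up to a null set, through a Borel map $\Psi:\TT/\cS^\perp\to\cN$.

By (c), for $\chi\in\cS$ the function $a^\cA_\chi\circ\Psi$ is almost everywhere a non-zero multiple of $e_\chi$. These countably many characters separate the points of $\TT/\cS^\perp$, so $\Psi$ is one-to-one on a set of full measure. Thus $\Psi$ is an isomorphism, the $a_\chi^\cA$ are eigenfunctions, and the group of eigenvalues is generated by $\cS$.

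It remains to identify $\cS^\perp$. By Lemma~\ref{lem:fourier}, $\zeta=(v,u)+\cL$ lies in $\cS^\perp$ if and only if $\Lambda_{\xi+\zeta}=\Lambda_\xi$ for almost all $\xi$. These two sets lie in $-s-v+L$ and $-s+L$, and they are non-empty with positive probability. So equality forces $v\in L$, and we may take $v=0$. Then \eqref{eq:weil} gives
\[
\int_\TT\card\bigl((\Lambda_{\xi+\zeta}\triangle\Lambda_\xi)\cap K\bigr)\dd\xi=D|K|\,\theta_H(B\triangle(u+B))\,.
\]
Hence $\cS^\perp$ is the image of $\{0\}\times H_B$.
\end{proof}

As a consequence we get the dichotomy stated in the introduction.

\begin{corollary}
Let $B\subseteq H$ be any Borel set. If $\gamma_B$ is locally finite, then almost every $\Lambda_\xi$ has autocorrelation $\gamma_B$ and diffraction $\sigma_B$. Otherwise, almost every $\Lambda_\xi$ fails to be a locally finite set with an autocorrelation. If $\theta_H(B)=\infty$, then almost every $\Lambda_\xi$ has infinite density.
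\end{corollary}

\begin{proof}
If $\theta_H(B)=0$, then almost every $\Lambda_\xi$ is empty by \eqref{eq:weil}. If $0<\theta_H(B)<\infty$, use Theorem~\ref{thm:main}. If $\theta_H(B)=\infty$, then $\gamma_B(\{0\})=\infty$. Applying Theorem~\ref{thm:main}(b) to subsets of $B$ of large finite measure gives $\gamma_n(\{0\})=\card(\Lambda_\xi\cap A_n)/|A_n|\to\infty$ almost surely.
\end{proof}

\begin{remark}\label{rem:H}
\begin{itemize}
\item[(a)] If $B$ is precompact, then $c_B\in\Cc(H)$ and $\gamma_B$ is locally finite. So Theorem~\ref{thm:main} contains \cite[Thm.~4.1]{S} and the isomorphism theorem of \cite{KRS}.
\item[(b)] The theorem holds for an arbitrary LCAG $H$. Indeed, $B$ lies in an open $\sigma$-compact subgroup $H_0$, and replacing $(H,\cL)$ by $(H_0,\cL\cap(G\times H_0))$ does not change $\TT$. The group $H_B=\{c_B=c_B(0)\}$ is a compact $G_\delta$, so $H_0/H_B$ is second countable. Up to a null set, $B$ is the preimage of a Borel subset of $H_0/H_B$. Passing to this quotient changes neither $\gamma_B$, nor $\sigma_B$, nor almost any $\Lambda_\xi$.
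\end{itemize}
\end{remark}

\section{Characterisation of the measures $\m_B$}\label{sec:converse}

Suppose that $\Gamma\in\cN$ is an equivariant Borel function on a probability space with a measure preserving $G$-action. The expected number of points of $\Gamma$ in $A$ is then a translation invariant measure in $A$. When this measure is locally finite, it equals $\ints(\Gamma)|A|$ for a constant $\ints(\Gamma)$, the \textbf{intensity}. The intensity vanishes if and only if $\Gamma$ is almost surely empty.

In this section, $m$ is an ergodic measure on $\cN$ with intensity $0<\rho<\infty$. Put
\[
\eta(z)=\ints(\Lambda\cap(z+\Lambda))\,,\qquad Q_\delta=\{z\in G:\eta(z)\ge\delta\}\,.
\]
Then $\eta(-z)=\eta(z)$ and $\ints(\Lambda\triangle(z+\Lambda))=2(\rho-\eta(z))$. So for $\delta$ close to $\rho$, the set $Q_\delta$ consists of statistical almost periods. For $m=\m_B$, formula \eqref{eq:weil} gives $\eta(z)=\gamma_B(\{z\})$.

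\begin{theorem}\label{thm:converse}
The following are equivalent.
\begin{itemize}
\item[(i)] $m=\m_B$ for some CPS $(G,H,\cL)$ and some Borel set $B\subseteq H$ of finite measure.
\item[(ii)] $Q_\delta$ is relatively dense for every $0<\delta<\rho$.
\item[(iii)] $m$ has pure point spectrum, there is a countable set $S$ with $\Lambda-\Lambda\subseteq S$ almost surely, and $Q_\delta$ is relatively dense for some $\delta>0$.
\end{itemize}
\end{theorem}

We need three lemmas. Fix a non-empty open precompact set $V\subseteq G$.

\begin{lemma}\label{lem:atoms}
Let $(Y,\nu)$ be a finite measure space and let $y\mapsto\Gamma_y\in\cN$ be measurable. For each $\delta>0$, the set of all $z\in G$ with $\nu(\{y:z\in\Gamma_y\})\ge\delta$ is locally finite. In particular, each $Q_\delta$ with $\delta>0$ is locally finite.
\end{lemma}

\begin{proof}
Suppose that infinitely many distinct points $z_j$ of a compact set have this property. Then the set of $y$ with $z_j\in\Gamma_y$ for infinitely many $j$ has measure at least $\delta$. This is impossible, as every $\Gamma_y$ is locally finite.

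For the last claim, take $Y=\{(\Lambda,x):x\in\Lambda\cap V\}$, with counting measure in $x$ integrated against $m$, and $\Gamma_{(\Lambda,x)}=x-\Lambda$. The event $z\in\Gamma$ has measure $|V|\eta(z)$.
\end{proof}

\begin{lemma}\label{lem:pp}
Condition (ii) implies that $m$ has pure point spectrum.
\end{lemma}

\begin{proof}
For real $\varphi\in\Cc(G)$ put $u_\varphi(\Lambda)=\exp(i\delta_\Lambda(\varphi))$. Then
\[
\|U_zu_\varphi-u_\varphi\|_2^2\le2\int\delta_{\Lambda\triangle(\Lambda-z)}(|\varphi|)\dd m=4(\rho-\eta(z))\|\varphi\|_1\,.
\]
If $G=Q_\delta+K$ with $K$ compact, the orbit of $u_\varphi$ therefore lies within distance $2\sqrt{(\rho-\delta)\|\varphi\|_1}$ of the compact set $\{U_ku_\varphi:k\in K\}$. Letting $\delta\to\rho$, we see that the orbit is precompact. The functions $u_\varphi$ are closed under products and conjugation, and they generate the Borel $\sigma$-algebra. So their span is dense in $L^2(m)$.
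\end{proof}

Under either (ii) or (iii), we can thus use the group $\XX$ and the map $\xi\mapsto\Lambda(\xi)$ of Theorem~\ref{thm:hvn}. For $\zeta\in\XX$ and $\eps\ge0$ define
\[
\ell(\zeta)=\ints\bigl(\xi\mapsto\Lambda(\xi+\zeta)\triangle\Lambda(\xi)\bigr)\,,\qquad C_\eps=\{\zeta\in\XX:\ell(\zeta)\le\eps\}\,.
\]
Note that
\begin{equation}\label{eq:ell}
\ell(\iota(z))=2(\rho-\eta(z))\qquad\forall z\in G\,.
\end{equation}

\begin{lemma}\label{lem:metric}
\begin{itemize}
\item[(a)] Each $C_\eps$ is compact in $\XX$.
\item[(b)] $\ell(\zeta-\zeta')$ is a complete invariant metric on $\XX$. Convergence in this metric implies convergence in $\XX$.
\item[(c)] If $Q_\delta+K=G$ with $K$ compact, then $C_{2(\rho-\delta)}+\iota(K)=\XX$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Let $(\varphi_i)$ be uniformly dense among the functions $\varphi\in\Cc(V)$ with $|\varphi|\le1$, and put $f_i(\xi)=\delta_{\Lambda(\xi)}(\varphi_i)$. Then $f_i\in L^1(\XX)$, and by monotone convergence
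\[
|V|\,\ell(\zeta)=\sup_N\int_\XX\max_{i\le N}|f_i(\xi+\zeta)-f_i(\xi)|\dd\xi\,.
\]
Each integral is continuous in $\zeta$, because translation is continuous in $L^1(\XX)$. So $\ell$ is lower semicontinuous, and $C_\eps$ is closed.

\textbf{(b)} Symmetry and the triangle inequality follow from the invariance of Haar measure. If $\ell(\zeta)=0$, then $\Lambda(\xi+\zeta)=\Lambda(\xi)$ almost everywhere, and $\zeta=0$ by injectivity.

Let $(\zeta_n)$ be Cauchy for $\ell$, and let $\zeta$ be any of its cluster points in $\XX$. Lower semicontinuity gives $\ell(\zeta_n-\zeta)\le\limsup_k\ell(\zeta_n-\zeta_k)$, which tends to $0$. This proves completeness. It also shows that the cluster point is unique, so $\zeta_n\to\zeta$ in $\XX$.

\textbf{(c)} The set on the left is compact, and it contains $\iota(G)$ by \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\textbf{(i)} $\Longrightarrow$ \textbf{(iii)} The spectrum is pure point by Theorem~\ref{thm:main}(h), and $\Lambda_\xi-\Lambda_\xi\subseteq L$. For $0<\delta<\rho=Dc_B(0)$, the set $Q_\delta$ contains $\oplam(\{Dc_B>\delta\})$. This window is open and non-empty, so $Q_\delta$ is relatively dense.

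\medskip
\textbf{(iii)} $\Longrightarrow$ \textbf{(ii)} Let $Q_\delta+K=G$ with $K$ compact, and put $C=C_{2(\rho-\delta)}$. We first show that $C$ is separable for $\ell$.

Let $Z$ be the countable group generated by $S$. By ergodicity $\Lambda(\xi)\neq\emptyset$ almost surely, and we choose a point $p(\xi)\in\Lambda(\xi)$ in a Borel way. Let $\zeta\in C$. Since $\ell(\zeta)<2\rho$, the invariant set of those $\xi$ with $\Lambda(\xi+\zeta)\cap\Lambda(\xi)\ne\emptyset$ has positive measure, and hence full measure. It follows that $\Lambda(\xi+\zeta)\subseteq p(\xi)+Z$ almost surely. Let $I_\zeta$ be the indicator function of
\[
\{(\xi,z)\in\XX\times Z:p(\xi)+z\in\Lambda(\xi+\zeta)\cap V\}\,.
\]
For $\zeta,\zeta'\in C$ we then have $\|I_\zeta-I_{\zeta'}\|_{L^1(\XX\times Z)}=|V|\,\ell(\zeta-\zeta')$. As $L^1(\XX\times Z)$ is separable, so is $C$.

Now let $0<\eps<2\rho$. Countably many translates of $C_\eps$ cover $C$. By Lemma~\ref{lem:metric}(c), countably many translates of the compact set $C_\eps+\iota(K)$ cover $\XX$. By Baire's theorem this set has non-empty interior. Since $\iota(G)$ is dense and $\XX$ is compact, there is a finite $E\subseteq G$ with
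\[
\XX=C_\eps+\iota(K+E)\,.
\]
So for each $g\in G$ there is $k\in K+E$ with $\iota(g-k)\in C_\eps$. By \eqref{eq:ell}, this says that $G=Q_{\rho-\eps/2}+K+E$.

\medskip
\textbf{(ii)} $\Longrightarrow$ \textbf{(i)} We construct first the CPS and then the window.

\emph{Step 1: the CPS.} Let $L$ be the group generated by $\{z:\eta(z)>0\}$. It is countable by Lemma~\ref{lem:atoms}, and by \eqref{eq:ell}
\begin{equation}\label{eq:inL}
\ell(\iota(z))<2\rho\ \Longrightarrow\ z\in L\,.
\end{equation}
Let $H$ be the $\ell$-closure of $\iota(L)$, with the topology given by $\ell$. By Lemma~\ref{lem:metric}(b), $H$ is a Polish group and
\[
q:G\times H\to\XX\,,\qquad q(s,t)=\iota(s)-t
\]
is a continuous homomorphism. For $x\in L$ put $x^\star=\iota(x)$, and let $\cL=\{(x,x^\star):x\in L\}$.

The kernel of $q$ is $\cL$. Indeed, if $\iota(s)\in H$, then $\ell(\iota(s-x))<2\rho$ for some $x\in L$, and $s\in L$ by \eqref{eq:inL}. The group $\cL$ is discrete, because the points of $\cL$ in $V\times\{\ell\le\rho\}$ correspond to the points of the finite set $Q_{\rho/2}\cap V$.

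Next, $q$ is onto. Let $\zeta\in\XX$. By (ii) and Lemma~\ref{lem:metric}(c), for each $n\ge1$ there is $g_n\in G$ with $\ell(\zeta-\iota(g_n))\le\rho/(n+1)$. Then $\ell(\iota(g_n-g_1))\le\rho$, so $g_n-g_1\in L$. Letting $n\to\infty$, we get $\zeta-\iota(g_1)\in H$.

A continuous surjective homomorphism between Polish groups is open \cite[Thm.~1.2.6]{BK}. Since its kernel is discrete, $q$ is a local homeomorphism. Hence $G\times H$ is locally compact, and so is $H$. Moreover, $q$ identifies $(G\times H)/\cL$ with the compact group $\XX$. Thus $(G,H,\cL)$ is a CPS with torus $\XX$. In particular, a Borel subset of $\XX$ is null exactly when its preimage in $G\times H$ is null.

\emph{Step 2: the points lie in a fixed countable set.} For $t\in H$ put $\Gamma_t=\Lambda(q(0,t))$. Equivariance gives
\[
\Lambda(q(s,t))=\Gamma_t-s\,,\qquad\Gamma_{t+l^\star}=\Gamma_t+l\quad\forall l\in L\,.
\]
For $x\in G$ let $E_x=\{t\in H:x\in\Gamma_t\}$, so that $E_{x+l}=E_x+l^\star$ for $l\in L$. The set
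\[
R=\{x\in G:\theta_H(E_x)>0\}
\]
is therefore $L$-invariant. It is countable, by Lemma~\ref{lem:atoms} applied to a finite measure equivalent to $\theta_H$. We claim that $\Gamma_t\subseteq R$ for almost all $t$.

Since $R$ is $L$-invariant, the formula $\Lambda'(q(s,t))=(\Gamma_t\setminus R)-s$ defines an equivariant Borel map $\Lambda':\XX\to\cN$. For fixed $t$, the set of all $u\in H$ for which $\Gamma_{t+u}$ meets $\Gamma_t\setminus R$ is
\[
\bigcup_{x\in\Gamma_t\setminus R}(E_x-t)\,,
\]
which is a countable union of null sets. By Fubini's theorem, for almost every $u\in H$ we have $\Lambda'(\xi)\cap\Lambda(\xi-u)=\emptyset$ for almost all $\xi$. For such $u$,
\[
\Lambda'(\xi)\subseteq\Lambda(\xi)\triangle\Lambda(\xi-u)\quad\text{almost surely},
\]
and hence $\ints(\Lambda')\le\ell(u)$. Every $\ell$-ball around $0$ has positive Haar measure in $H$, so $\ints(\Lambda')=0$. This proves the claim. In particular, $R\ne\emptyset$.

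\emph{Step 3: the window.} Let $x,y\in R$. Since $E_x$ and $E_y$ have positive measure, we have $\theta_H(E_x\cap(E_y+u))>0$ for all $u$ in some non-empty open set. We can therefore take $u=l^\star$ with $l\in L$. Then $\Gamma_t$ contains both $x$ and $y+l$ for a set of $t$ of positive measure. This gives $\eta(x-y-l)>0$, and so $x-y\in L$.

Thus $R=x_0+L$ for some $x_0$. Put $B=-E_{x_0}$. For $x\in L$,
\[
x_0+x\in\Gamma_t\iff t\in E_{x_0}+x^\star\iff x^\star\in t+B\,.
\]
Together with Step 2, this shows that
\[
\Lambda(q(s,t))=x_0-s+\oplam(t+B)\qquad\text{for almost all }(s,t)\,.
\]
By \eqref{eq:weil} we get $D\theta_H(B)=\rho<\infty$. The translation by $x_0$ does not change the distribution, so $m=\m_B$.
\end{proof}

We can now also identify the measures that occur in \cite{S,KRS}.

\begin{lemma}\label{lem:bounded}
Let $0<\theta_H(B)<\infty$. If $\{z:\gamma_B(\{z\})>0\}$ is uniformly discrete, then $B$ is precompact up to a null set.
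\end{lemma}

\begin{proof}
The set in question is $\oplam(O)$, where $O=\{c_B>0\}$ is open. By Lemma~\ref{lem:cont}, for each $h\in\Cc(H)$ with $0\le h\le1_O$, the number $D\int h$ is at most the upper density of $\oplam(O)$. Hence $\theta_H(O)<\infty$.

Fix a compact $W\subseteq B$ of positive measure, and suppose that $B$ has positive measure outside every compact set. Inductively choose compact sets $W_i\subseteq B$ of positive measure such that the sets $W_i-W$ are pairwise disjoint. The function $1_{W_i}*\widetilde{1_W}\le c_B$ vanishes outside $W_i-W$, is bounded by $\theta_H(W_i)$, and has integral $\theta_H(W_i)\theta_H(W)$. So $\theta_H(O\cap(W_i-W))\ge\theta_H(W)$ for every $i$, which contradicts $\theta_H(O)<\infty$.
\end{proof}

\begin{theorem}\label{thm:precompact}
We have $m=\m_B$ for some CPS and some precompact Borel window if and only if $m$ has pure point spectrum and there is a uniformly discrete set $S$ with $\Lambda-\Lambda\subseteq S$ almost surely.
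\end{theorem}

\begin{proof}
$\Longrightarrow$: Take $S=\oplam(B-B)$ and use Theorem~\ref{thm:main}(h).

$\Longleftarrow$: Let $u$ be the indicator function of $\{\Lambda:\Lambda\cap V\ne\emptyset\}$, and let $\beta=\int u\dd m>0$. The orbit of $u$ is precompact, so the set of $g$ with $\|U_gu-u\|_2^2\le\beta$ is relatively dense. For such $g$, the set $\Lambda$ meets both $V$ and $g+V$ with probability at least $\beta/2$. On this event, $\Lambda\cap(z+\Lambda)$ meets $g+V$ for some $z\in S\cap(g+V-V)$. Therefore
\[
\frac\beta2\le|V|\sum_{z\in S\cap(g+V-V)}\eta(z)\,.
\]
The number of terms is bounded by some $N$ independent of $g$. So $Q_\delta$ meets $g+V-V$ for $\delta=\beta/(2N|V|)$, and $Q_\delta$ is relatively dense. By Theorem~\ref{thm:converse}, $m=\m_B$ with $\theta_H(B)<\infty$. Since $\{\eta>0\}\subseteq S$, Lemma~\ref{lem:bounded} applies. Removing a null set from $B$ does not change $\m_B$.
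\end{proof}

\section{A class of examples with unbounded windows}\label{sec:ex}

We start with a sufficient condition that does not depend on the lattice.

\begin{proposition}\label{prop:suff}
Let $W\subseteq H$ be compact and let $B=\bigcup_{j\ge1}B_j$, where each $B_j$ is a Borel subset of a translate $u_j+W$. If $\sum_jj\,\theta_H(B_j)<\infty$, then $\gamma_B$ is locally finite. In particular, for $H=\RR^k$ this holds whenever $\int_B(1+|u|)^k\dd u<\infty$.
\end{proposition}

\begin{proof}
We have $c_B(u)\le\sum_{i,j}\theta_H(B_i\cap(u+B_j))$. The term with indices $i,j$ is at most $\theta_H(B_{\max(i,j)})$, and it vanishes unless $u\in u_i-u_j+W-W$. For compact $K\subseteq G$, the number of lattice points in a translate of $K\times(W-W)$ is bounded by some $N$. Hence
\[
\gamma_B(K)\le DN\sum_j(2j-1)\theta_H(B_j)\,.
\]
For the last claim, cut $B$ along unit cubes, numbered by their distance from the origin.
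\end{proof}

In the next two examples $G=H=\RR$, $L=\ZZ[\sqrt2]$, and $\star$ is Galois conjugation. Put $z_j=(3-2\sqrt2)^j$ for $j\ge1$. Then $0<z_j<1/5$ and $z_j^\star=(3+2\sqrt2)^j$.

\begin{example}[Both cases of Theorem~\ref{thm:main} occur]
Let $1\ge a_1\ge a_2\ge\dots>0$ be summable, and put
\[
B=\bigcup_{j\ge1}\bigl(z_j^\star+[0,a_j]\bigr)\,.
\]
If $x\in\oplam(t+[0,a_N])$, then $x+z_1,\dots,x+z_N\in\oplam(t+B)$. So no position of $B$ gives a translation bounded comb.

The numbers $z_i-z_j$ with $i<j$ are distinct, lie in $[0,1]$, and satisfy $c_B(z_i^\star-z_j^\star)\ge a_j$. Hence $\gamma_B([0,1])\ge D\sum_j(j-1)a_j$. Together with Proposition~\ref{prop:suff}, this shows that $\gamma_B$ is locally finite if and only if $\sum_jja_j<\infty$.

For $a_j=j^{-3}$, almost every position is thus pure point diffractive. For $a_j=j^{-2}$, almost every position is Besicovitch almost periodic and has all its Fourier--Bohr coefficients, but has no autocorrelation.
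\end{example}

\begin{example}[Delone sets that need an unbounded window]
Put
\[
B=\bigcup_{j\ge1}\bigl(z_j^\star+(2^{-j},2^{1-j}]\bigr)\,.
\]
The set $\oplam(t+B)$ arises from $\oplam(t+(0,1])$ by moving each point by some $z_j$. The latter set is relatively dense, and its points are more than $1$ apart, since $|zz^\star|\ge1$ for $0\ne z\in L$. So every $\Lambda_\xi$ is a Delone set, and almost every one is pure point diffractive by Proposition~\ref{prop:suff}.

By Lemma~\ref{lem:bounded}, the set $\{\eta>0\}$ is not uniformly discrete. By Theorem~\ref{thm:precompact}, $\m_B$ does not come from a precompact window in any CPS.
\end{example}

Finally, we show that none of the three conditions in Theorem~\ref{thm:converse}(iii) can be omitted.

\begin{example}\label{ex:adic}
For a $2$-adic integer $v=\sum_{j\ge0}v_j2^j$ put $f(v)=\sum_jv_j4^{-j-1}\in[0,1/3]$. The Delone set
\[
\Gamma_{s,u}=\{n-s+f(n-u):n\in\ZZ\}
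\]
depends only on the class of $(s,u)$ in $(\RR\times\ZZ_2)/\{(n,n):n\in\ZZ\}$. The image $m$ of Haar measure is ergodic, with pure point spectrum and intensity $1$. For $u\notin\ZZ$, any two of the numbers $n-u$ differ in finitely many digits. Hence $\Gamma_{s,u}-\Gamma_{s,u}\subseteq\ZZ[1/2]$ almost surely.

However, no $Q_\delta$ with $\delta>0$ is relatively dense. Let $\eta(z)\ge2^{-r}$, and let $k$ be the integer nearest to $z$. By \eqref{eq:weil}, $\eta(z)$ is the measure of the set of $v$ with $f(v+k)-f(v)=z-k$. A real number has at most one expansion $\sum_j\epsilon_j4^{-j-1}$ with $\epsilon_j\in\{-1,0,1\}$. So $z$ determines the digit differences $\epsilon_j=(v+k)_j-v_j$, and with them the digit $v_j$ whenever $\epsilon_j\ne0$. Thus at most $r$ of the $\epsilon_j$ are non-zero, and $k=\sum_j\epsilon_j2^j$. Such integers occupy at most $(2N+1)^r$ residue classes modulo $2^N$, so they have density zero. This shows that the third condition is needed.

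Next, consider $\Gamma_{s,u}\cup(\ZZ+\frac12-s)$. This process has pure point spectrum and $\ZZ\subseteq Q_1$. But the difference $\frac12-f(-u)$ has a distribution without atoms, so there is no countable set $S$.

Lastly, a uniformly shifted Bernoulli subset of $\ZZ$ satisfies the second and third conditions, but does not have pure point spectrum.
\end{example}

\section{Open Questions}

For precompact windows, translation boundedness makes the conclusions of Theorem~\ref{thm:main} invariant under $G$. Our proof does not give this in general.

\begin{question}
Can the set $\cT$ be chosen $G$-invariant for every window of finite measure and every tempered van Hove sequence?
\end{question}

Example~\ref{ex:adic} leads to a second question.

\begin{question}
Is there an explicit construction, extending the cut and project method, which produces every ergodic point process with pure point spectrum whose differences lie in a fixed countable set?
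\end{question}

\end{document}
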